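\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cB}{{\cal B}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cN}{{\cal N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\large\bf Determinant formula for\\ the $sl_N$ face and vertex models with reflecting end}

\vspace{12pt}
Claude. Autonomous unpublished manuscript

\vspace{24pt}
{\bf Abstract}
\end{center}

\noindent
We study the elliptic $A^{(1)}_{N-1}$ face model with domain walls and one reflecting end, in which every line carries the fundamental representation $\Lambda^k\C^N$. For all $N$ and $k$ we prove that the partition function on the $L\times 2L$ lattice is a single $L\times L$ determinant. The formulas of Tsuchiya and Filali belong to the case $N=2$. Limits give determinant formulas for the $U_q(\widehat{sl}_N)$ vertex model, with and without a reflecting end, at arbitrary $q$.

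\section{Introduction}

The domain wall partition function of the six-vertex model was introduced by Korepin \cite{K} and evaluated as a determinant by Izergin \cite{I}. Tsuchiya \cite{T} found the corresponding determinant when one wall is replaced by a reflecting end. It is used for correlation functions of the open XXZ chain \cite{KKMNST} and for symmetry classes of alternating sign matrices \cite{Ku}.

Tsuchiya's formula has been extended to the trigonometric SOS model \cite{FK}, to the elliptic SOS model by Filali \cite{F}, and to the eight-vertex model with a non-diagonal end \cite{Y}. There are also versions for rectangular lattices and more general boundary matrices \cite{FZ,H,BP}. All these results concern $sl_2$.

Less is known about other models, even without a reflecting end. The determinants for higher spin \cite{CFK} and for colour-independent boundary conditions \cite{FW} come from reductions to the six-vertex model. For the $so(n)$ models \cite{DF} and the Izergin--Korepin model \cite{G}, determinants were found at special values of the crossing parameter.

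Here we extend the Tsuchiya--Filali formula to arbitrary rank, at the elliptic level and with a free crossing parameter. Each line carries $\Lambda^k\C^N$, and the domain walls carry the highest and lowest weights. The four factors in the denominator of Tsuchiya's kernel become $2k+2$ factors, while the determinant keeps its size $L$. To our knowledge the result is new for $2\le k\le N-2$, as is its limit without a reflecting end. That limit includes the $so(6)$ model at general crossing parameter, one of the cases left open in \cite{DF}.

The partition function has order $2k(L-1)$ in each rapidity, so for large $k$ the corner recursions of \cite{K,T} supply too few interpolation points. We use instead a family of conditions under which it vanishes. They resemble the wheel conditions of \cite{FJMM}, which were applied to the higher spin six-vertex model at a root of unity in \cite{FB}.

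\section{Quantum Inverse Scattering Method for the open $sl_N$ model}

Let $\theta$ be the odd Jacobi theta function with quasi-periods $1,\tau$, and put
\[
[u]=\theta(\gamma u),\qquad (u)_k=[u][u+1]\cdots[u+k-1].
\]
The zeros of $[u]$ are simple and form the lattice $\Gamma=\gamma^{-1}({\mathbb Z}+\tau{\mathbb Z})$. We say that $f(u)$ has {\it type} $(n,t)$ if $f(u)/([u]^{n-1}[u+t])$ is $\Gamma$-periodic. Types add under multiplication. The functions $[c\pm u]$ have type $(1,\pm c)$, and $[2u+c]$ has type $(4,2c)$. A nonzero entire function of type $(n,t)$ has $n$ zeros modulo $\Gamma$, and one of type $(0,0)$ is constant. In the proofs, $\gamma$ and the parameters $a,\omega$ below are generic. The results extend by continuity.

\subsection*{The elementary weights}

Fix the height $a\in\C^N$ of the wall, and let $\ep_1,\dots,\ep_N$ be the unit vectors. The space $(\C^N)^{\otimes n}$ has a basis of words $|i_1\cdots i_n\rangle$ in the colours $1,\dots,N$, with position 1 next to the wall. The height at position $m$ is $h=a+\ep_{i_1}+\dots+\ep_{i_{m-1}}$. We write $h_{ij}=h_i-h_j$ and $\ep_S=\sum_{i\in S}\ep_i$. The operator $R^\circ_m(u)$ acts on positions $m,m+1$, and $K^\circ(u)$ acts on position 1:
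\begin{equation}\label{W}
\begin{gathered}
R^\circ_m(u)|ii\rangle=[u+1]\,|ii\rangle,\qquad
K^\circ(u)|i\rangle=\frac{[a_i+u]}{[a_i-u]}\,|i\rangle,\\
R^\circ_m(u)|ij\rangle=\frac{[1][h_{ij}-u]}{[h_{ij}]}\,|ij\rangle
+\frac{[u][h_{ij}-1]}{[h_{ij}]}\,|ji\rangle\qquad(i\ne j).
\end{gathered}
\end{equation}
These are the face weights of \cite{JMO}, in the gauge of \cite{FV} (with $z=-\gamma u$, $\lambda=-\gamma h$ there), and the boundary weights of \cite{BFKZ}. They satisfy
\begin{align}
R^\circ_m(u)R^\circ_{m+1}(u+v)R^\circ_m(v)&=R^\circ_{m+1}(v)R^\circ_m(u+v)R^\circ_{m+1}(u),\label{YB}\\
R^\circ_1(u-v)K^\circ(u)R^\circ_1(u+v)K^\circ(v)&=K^\circ(v)R^\circ_1(u+v)K^\circ(u)R^\circ_1(u-v),\label{RE}\\
R^\circ_m(u)R^\circ_m(-u)&=[1+u][1-u],\label{un}
\end{align}
and operators acting on disjoint positions commute. The number of letters of each colour is conserved.

\subsection*{Fusion}

We use the standard antisymmetric fusion \cite{JKMO,FV,MN} in the following form. Attach rapidities $z_1,\dots,z_n$ to the positions. To the transposition $s_m$ of $z_m,z_{m+1}$ assign $R^\circ_m(z_{m+1}-z_m)$, and to the reflection $z_1\mapsto-z_1$ assign $K^\circ(z_1)$. Equations (\ref{YB}) and (\ref{RE}) are the braid relations of the Weyl group $B_n$. Hence all reduced words of an element $w$ give the same operator $X_w(z)$.

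A {\it block} with centre $\lambda$ consists of $k$ adjacent positions with rapidities
\begin{equation}\label{str}
z_r=\lambda+\tfrac{k+1}{2}-r,\qquad r=1,\dots,k.
\end{equation}
Let $w$ permute blocks and reflect some of them. A reflected block is also reversed, so it becomes a block with centre $-\lambda$. Suppose that positions $m,m+1$ lie in one block and are carried to the pair $m',m'+1$. Then $ws_m=s_{m'}w$ is longer than $w$, and so
\[
X_w(z)R^\circ_m(1)=R^\circ_{m'}(1)X_w(s_mz).
\]
By (\ref{W}), the image of $R^\circ_m(1)$ consists of the tensors symmetric in positions $m,m+1$. Therefore $X_w$ descends to the quotient in which each block is replaced by $\Lambda=\Lambda^k\C^N$. The same is true for blocks of unequal sizes. In particular, up to the sign of the permutation, {\it the colours of an incoming block may be ordered as we like}. The basis vectors $|S\rangle$ of $\Lambda$ are labelled by $k$-element sets of colours.

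First let a single line cross a block from right to left. With $h$ the height at the left of the block, put
\[
g(S,j)=\prod_{l\in S\setminus\{j\}}\frac{[h_{lj}-1]}{[h_{lj}]}.
\]
Then $R^\circ_1(u-k+1)\cdots R^\circ_k(u)=(u-k+1)_{k-1}\,\cL(u)$, where (cf.\ \cite{AJMP})
\begin{equation}\label{L}
\cL(u)|S,i\rangle=
\begin{cases}
[u+1]\,g(S,i)\,|i,S\rangle,& i\in S,\\[4pt]
[u]\,g(S,i)\,|i,S\rangle+\displaystyle\sum_{j\in S}\frac{[1][h_{ji}-u]}{[h_{ji}]}\,g(S,j)\,|j,S^{j\to i}\rangle,& i\notin S.
\end{cases}
\end{equation}
Here $S^{j\to i}$ is the word $S$ with $j$ replaced by $i$. To check (\ref{L}), fix the outgoing single colour and, if it belongs to $S$, put it last in $S$. Only one term of the product then contributes. In it, that colour moves one step to the left at each of the last $k-1$ crossings.

Two blocks whose centres differ by $x$ (right minus left) cross by the operator $\rho(x)R(x)$, where
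\begin{equation}\label{R}
R(x)=\cL_k(x)\cdots\cL_2(x+k-2)\,\cL_1(x+k-1),\qquad
\rho(x)=\prod_{r=1}^k(x-r+1)_{k-1}.
\end{equation}
The factor $\cL_r$ moves the $r$-th line of the right block. The operator $R(x)$ on $\Lambda\otimes\Lambda$ is entire in $x$. It satisfies (\ref{YB}), because the two sides come from reduced words of the same element and carry the same scalar factors.

\medskip
\noindent{\it Lemma 1.}
\begin{itemize}
\item[(a)] $R(x)|P,P\rangle=(x+1)_k\,|P,P\rangle$.
\item[(b)] If $P\cap Q=\emptyset$, then $\langle Q,P|R(x)|P,Q\rangle=(x)_k\prod_{l\in P,\,j\in Q}[h_{lj}-1]/[h_{lj}]$.
\item[(c)] Suppose that $\langle P',Q'|R(x)|P,Q\rangle\not\equiv0$. Put $d=|Q\setminus P|=|Q'\setminus P'|$ and $d'=|Q\setminus Q'|$. Then $d'\le d$. For $j\in\{0,\dots,k\}$, this element vanishes at $x=-j$ unless $d'\le j\le d$.
\item[(d)] $R(0)=(1)_k\cdot{\rm Id}$.
\end{itemize}

\noindent{\it Proof.}
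In (a) and (b) every line keeps its colour, and we multiply the weights (\ref{L}). In (a), if $l$ crosses before $i$, this pair contributes $[h_{il}-1]/[h_{il}]$ and $[h_{li}]/[h_{li}+1]$ to the factors $g$. Their product is 1.

(c) Colour conservation gives $P\cap Q=P'\cap Q'$. So $P\cap Q$ and $Q\setminus Q'$ are disjoint subsets of $Q$, and $d'\le d$. Order $Q$ with $P\cap Q$ first and $Q\setminus Q'$ last. The first $k-d$ lines leave the block $P$ unchanged and give the factor $[x+k]\cdots[x+d+1]$.

In (\ref{L}), the only term whose outgoing block does not contain $i$ is $[u]g(S,i)|i,S\rangle$, and this term leaves the block unchanged. Working backwards from $Q'$, we see that each of the last $d'$ lines uses this term. They give the factor $[x+d'-1]\cdots[x]$. Thus the element is $(x)_{d'}(x+d+1)_{k-d}$ times an entire function.

(d) By (c), $R(0)$ is diagonal. By (\ref{un}), $R(x)R(-x)$ is a scalar, which equals $(1+x)_k(1-x)_k$ by (a). So $R(0)$ is invertible, and (\ref{YB}) at $u=v=0$ gives $R_1(0)=R_2(0)$ on $\Lambda^{\otimes3}$. Apply this to $|P,Q,Q\rangle$ and use (a).\qed

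\noindent{\it Lemma 2.}
Put $b_l=a_l+\frac{k-1}{2}$. The block (\ref{str}) is reflected at the wall by the operator $(-1)^{k(k-1)/2}\prod_{2\le s\le r\le k}[z_s+z_r]\;K(\lambda)$, where
\begin{equation}\label{K}
K(\lambda)|M\rangle=\kappa_M(\lambda)|M\rangle,\qquad
\kappa_M(\lambda)=\prod_{l\in M}\frac{[b_l+\lambda]}{[b_l-\lambda]}.
\end{equation}

\noindent{\it Proof.}
The first $m$ lines are reflected by
\[
\hat K_m=K^\circ(z_m)R^\circ_1(z_m+z_{m-1})\cdots R^\circ_{m-1}(z_m+z_1)\,\hat K_{m-1}.
\]
We show by induction that its eigenvalue on $|M\rangle\in\Lambda^m\C^N$ is
\[
(-1)^{m(m-1)/2}\prod_{2\le s\le r\le m}[z_s+z_r]\prod_{l\in M}\frac{[a_l+z_1]}{[a_l-z_m]}.
\]
This is clear for $m=1$. For $m>1$ write $M=(S,i)$. By (\ref{L}) for a block of size $m-1$, the eigenvalue of $\hat K_m$ on $M$ is that of $\hat K_{m-1}$ on $S$ times $(-1)^{m-1}\prod_{s=2}^{m-1}[z_s+z_m]\cdot\Sigma$, where
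\[
\Sigma=\sum_{j\in M}\frac{[a_{ij}+z_1+z_m]\prod_{l\in S}[a_{lj}-1]}{\prod_{l\in M\setminus\{j\}}[a_{lj}]}\,
\frac{[a_j+z_m]}{[a_j-z_m]}.
\]
Since $z_1-z_m=m-1$, the function
\[
\frac{[a_i-t+z_1+z_m]\prod_{l\in S}[a_l-t-1]}{\prod_{l\in M}[a_l-t]}\,\frac{[t+z_m]}{[t-z_m]}
\]
is elliptic in $t$. Its residues sum to zero, so
\[
\Sigma=[2z_m][a_i+z_1]\,\frac{\prod_{l\in S}[a_l-z_{m-1}]}{\prod_{l\in M}[a_l-z_m]}.
\]
This completes the induction, and the case $m=k$ is the lemma.\qed

The pair $R,K$ satisfies (\ref{RE}), again by comparison of reduced words. Sklyanin's monodromy matrix \cite{S} on $\Lambda^{\otimes L}\otimes\Lambda$ is
\begin{equation}\label{U}
U(\lambda)=R_L(\lambda-\omega_L)\cdots R_1(\lambda-\omega_1)\,K(\lambda)\,R_1(\lambda+\omega_1)\cdots R_L(\lambda+\omega_L).
\end{equation}
The first $L$ blocks have centres $-\omega_n$ and form the quantum space. The last block is the auxiliary space. As in \cite{S}, (\ref{YB}) and (\ref{RE}) imply
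\begin{equation}\label{REU}
R_{L+1}(\lambda-\mu)U(\lambda)R_{L+1}(\lambda+\mu)U(\mu)
=U(\mu)R_{L+1}(\lambda+\mu)U(\lambda)R_{L+1}(\lambda-\mu).
\end{equation}

\section{Inhomogeneous $sl_N$ face model with reflecting end}

Let $I=\{1,\dots,k\}$ and $J=\{N-k+1,\dots,N\}$ be the highest and lowest weights of $\Lambda$. We assume that $2k\le N$, so that $I\cap J=\emptyset$. The case $2k>N$ is reduced to this one in Section 4.

The creation operator $\cB(\lambda)$ is the entry of $U(\lambda)$ in which the auxiliary line enters in state $J$ and leaves in state $I$. Put $|0\rangle=|I,\dots,I\rangle$ and $\langle\bar0|=\langle J,\dots,J|$. Then
\begin{equation}\label{Z}
Z_L(\{\lambda\},\{\omega\})=\langle\bar0|\cB(\lambda_L)\cdots\cB(\lambda_1)|0\rangle
\end{equation}
is the partition function on a lattice of $L$ columns and $L$ double rows, with one reflecting end and three domain walls. Only colours from $I\cup J$ occur.

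\medskip
\noindent{\it Lemma 3.} $Z_L$ is symmetric in $\{\lambda\}$ and in $\{\omega\}$.

\medskip
\noindent{\it Proof.}
Take the entry of (\ref{REU}) from the auxiliary states $(J,J)$ to $(I,I)$, acting on a quantum state of fixed colour content. On each side $R_{L+1}(\lambda-\mu)$ gives the scalar of Lemma 1(a). By colour conservation, $R_{L+1}(\lambda+\mu)$ contributes only its element $(I,J)\to(J,I)$. This is nonzero by Lemma 1(b), and its height is the same on both sides. Hence $[\cB(\lambda),\cB(\mu)]=0$.

By (\ref{YB}), $R_n(\omega_n-\omega_{n+1})$ intertwines $\cB(\lambda)$ with the same operator with $\omega_n,\omega_{n+1}$ exchanged. By Lemma 1(a) it acts on $|0\rangle$ and $\langle\bar0|$ by the same scalar.\qed

Define $Z_0=H_0=1$ and
\begin{equation}\label{H}
H_L=\prod_{l\in I,\,j\in J}\ \prod_{s=1}^L\frac{[a_{lj}-s]}{[a_{lj}+L+1-2s]}.
\end{equation}
The freezing argument of \cite{K,T} gives a recursion relation.

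\medskip
\noindent{\it Lemma 4.} At $\lambda_L=-\omega_L$,
\begin{multline}\label{rec}
Z_L=(1)_k(2\lambda_L)_k\,\kappa_I(\lambda_L)\,\frac{H_L}{H_{L-1}}\,Z_{L-1}\\
\times\prod_{n=1}^{L-1}(\lambda_L+\omega_n+1)_k(\lambda_L-\omega_n+1)_k(\lambda_n+\omega_L+1)_k(\lambda_n-\omega_L)_k ,
\end{multline}
where $Z_{L-1}$ depends on $\lambda_n,\omega_n$ with $n<L$.

\medskip
\noindent{\it Proof.}
Let $\cB(\lambda_L)$ act first. Its first factor is $R_L(0)=(1)_k\,{\rm Id}$. After this factor the auxiliary line is in state $I$ and column $L$ is in state $J$. The line then meets only columns in state $I$ on its way to the wall and back. This gives $\kappa_I(\lambda_L)\prod_{n<L}(\lambda_L+\omega_n+1)_k(\lambda_L-\omega_n+1)_k$.

Consider the last crossing of any double row, with column $L$ arriving in state $J$. The auxiliary line must leave in state $I$, so this crossing is $(I,J)\to(J,I)$. Column $L$ therefore stays in state $J$. The first crossing of each later double row gives $(\lambda_n+\omega_L+1)_k$, and the inner columns of these rows give $Z_{L-1}$.

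The last crossing of the $s$-th double row has height $a+(L-s)\ep_I+(s-1)\ep_J$. By Lemma 1(b) these $L$ crossings give
\[
\prod_{n=1}^L(\lambda_n-\omega_L)_k\ \prod_{l\in I,\,j\in J}\ \prod_{s=1}^L\frac{[a_{lj}+L-2s]}{[a_{lj}+L+1-2s]}.
\]
The double product equals $H_L/H_{L-1}$.\qed

\noindent{\it Lemma 5.} The function
\[
\Phi=Z_L\prod_{i=1}^L\frac{\prod_{l\in I\cup J}[b_l-\lambda_i]}{(2\lambda_i)_k}
\]
is entire in each $\lambda_i$ and has type $\bigl(2k(L-1),\,k^2(L-1)\bigr)$.

\medskip
\noindent{\it Proof.}
{\it Step 1: a single line.} Put $\nu=kL$, and let $-w_1,\dots,-w_\nu$ be the rapidities of the unfused columns. Define
\[
U^\circ(z)=R^\circ_\nu(z-w_\nu)\cdots R^\circ_1(z-w_1)K^\circ(z)R^\circ_1(z+w_1)\cdots R^\circ_\nu(z+w_\nu).
\]
Let $Y_m$ be the diagonal operator whose value on a word is $h_{i_m}$, where $h$ is the height at position $m$. By inspection of (\ref{W}), a nonzero element of $R^\circ_m(u)$ has type $(1,t)$ with
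\[
t=Y_{m+1}^{\rm in}-Y_m^{\rm out}=Y_{m+1}^{\rm out}-Y_m^{\rm in},
\]
and $K^\circ(u)$ has type $(0,2Y_1)$. Use the first expression for $t$ on the way to the wall and the second on the way back. The sum telescopes, so an element of $U^\circ(z)$ has type $(2\nu,\,Y_{\nu+1}^{\rm in}+Y_{\nu+1}^{\rm out})$.

Next let $\Omega\in\Gamma$, and write $[u+\Omega]=Ae^{\beta u}[u]$. Then
\[
R^\circ_m(u+\Omega)=Ae^{\beta u}\,e^{-\beta Y_m}R^\circ_m(u)\,e^{\beta Y_{m+1}},\qquad
K^\circ(\Omega/2)\propto e^{\beta Y_1}.
\]
Apply the first identity, with $u=w_m-\Omega/2$, to the right half of $U^\circ(\Omega/2)$. By (\ref{un}) we get $U^\circ(\Omega/2)\propto e^{\beta Y_{\nu+1}}$. Hence the off-diagonal elements of $U^\circ(z)$ vanish at all zeros of $[2z]$.

{\it Step 2: a block.} By (\ref{R}) and Lemma 2, the auxiliary block (\ref{str}) is reflected through the columns by the operator
\begin{equation}\label{Uhat}
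\pm\prod_{2\le s\le r\le k}[z_s+z_r]\ \prod_{n=1}^L\rho(\lambda+\omega_n)\rho(\lambda-\omega_n)\ U(\lambda).
\end{equation}
Reflecting its lines one at a time gives another reduced word for the same element. So (\ref{Uhat}) is induced by $V_k\cdots V_1$, where
\[
V_r=U^\circ(z_r)\,R^\circ_{\nu+1}(z_r+z_{r-1})\cdots R^\circ_{\nu+r-1}(z_r+z_1).
\]
In $\cB(\lambda)$, the number of colours from $I$ in the last $k$ positions rises from $0$ to $k$. Therefore each $U^\circ(z_r)$ must replace a colour $j_r\in J$ at position $\nu+1$ by a colour $i_r\in I$. It contributes an off-diagonal element $u_r(z_r)$. To reach position $\nu+1$, the colour $j_r$ must move left at each crossing in $V_r$. This gives $\prod_{s<r}[z_s+z_r]$ times a factor independent of $\lambda$.

Now $\prod_{r=1}^k[z_1+z_r]=(2\lambda)_k$. Thus every component of $\cB(\lambda)|0\rangle$ is a linear combination, with coefficients independent of $\lambda$, of functions
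\begin{equation}\label{term}
\frac{(2\lambda)_k}{\prod_n\rho(\lambda+\omega_n)\rho(\lambda-\omega_n)}\ \prod_{r=1}^k\frac{u_r(z_r)}{[2z_r]}.
\end{equation}
By Step 1 and genericity, $\cB(\lambda)|0\rangle/(2\lambda)_k$ is regular at the zeros of $(2\lambda)_k$. By (\ref{K}) and (\ref{U}), $\prod_{l\in I\cup J}[b_l-\lambda]\,\cB(\lambda)|0\rangle$ is entire. Hence $\Phi$ is entire in $\lambda_1$.

{\it Step 3: the type.} The $j_r$ run through $J$ and the $i_r$ run through $I$. Since we start from $|0\rangle$, the element $u_r$ has $Y^{\rm in}_{\nu+1}=a_{j_r}$ and $Y^{\rm out}_{\nu+1}=a_{i_r}+L-1$. Put $\alpha=\sum_{l\in I\cup J}a_l$ and note that $\sum_r(z_r-\lambda)=0$. The types in $\lambda$ are
\[
\begin{array}{ll}
\prod_r u_r(z_r): & \bigl(2k^2L,\ \alpha+k(L-1)\bigr),\\[2pt]
\prod_l[b_l-\lambda]: & \bigl(2k,\ -\alpha-k(k-1)\bigr),\\[2pt]
\prod_r[2z_r]: & (4k,\ 0),\\[2pt]
\prod_n\rho(\lambda+\omega_n)\rho(\lambda-\omega_n): & \bigl(2Lk(k-1),\ -Lk(k-1)\bigr).
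\end{array}
\]
Adding the first two and subtracting the last two gives the stated type in $\lambda_1$. Lemma 3 covers the other variables.\qed

For $1\le n\le L$ and $0\le m\le k$ put
\[
\cN_{n,m}=\{\omega_n-m,\ -\omega_n-k+m\}.
\]
The next lemma takes the place of the missing recursion relations.

\medskip
\noindent{\it Lemma 6.} If $\lambda_i\in\cN_{n,m}$ and $\lambda_j\in\cN_{n,m'}$, with $i\ne j$ and $m\neq m'$, then $Z_L=0$.

\medskip
\noindent{\it Proof.}
By Lemma 3 we may take $n=L$. Define the {\it level} of a state $S$ of column $L$ as $\ell(S)=|S\cap J|$. A double row meets this column in two crossings,
\[
(S,J)\to(M,S')\ \text{ with }x=\lambda+\omega_L,\qquad
(M',S')\to(S'',I)\ \text{ with }x=\lambda-\omega_L .
\]
In the notation of Lemma 1(c), the first has $d=k-\ell(S)$ and $d'=k-\ell(S')$. The second has $d=\ell(S'')$ and $d'=\ell(S')$. Since $d'\le d$, the level never decreases along the column.

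If $\lambda=-\omega_L-k+m$, Lemma 1(c) forces $\ell(S)\le m\le\ell(S')$. If $\lambda=\omega_L-m$, it forces $\ell(S')\le m\le\ell(S'')$. In both cases the level is at most $m$ before the double row and at least $m$ after it.

Assume $m>m'$, and use Lemma 3 to let $\cB(\lambda_i)$ act before $\cB(\lambda_j)$. A configuration of nonzero weight would need the level to fall from at least $m$ to at most $m'$. This is impossible.\qed

\section{Determinant formula for the $sl_N$ models with reflecting end}

Put
\begin{equation}\label{D}
D_L=\frac{\prod_{i,n=1}^L(\lambda_i-\omega_n)_{k+1}(\lambda_i+\omega_n)_{k+1}}
{\prod_{i<j}[\lambda_i-\lambda_j][\lambda_i+\lambda_j+k][\omega_j-\omega_i][\omega_j+\omega_i]}\ \det M,
\end{equation}
where $M$ is the $L\times L$ matrix
\[
M_{in}=\frac{(1)_k\,(2\lambda_i)_k}{(\lambda_i-\omega_n)_{k+1}\,(\lambda_i+\omega_n)_{k+1}}.
\]

\noindent{\bf Theorem.} {\it Let $N\ge2k$ and $L\geq1$. With $b_l=a_l+\frac{k-1}2$ and $H_L$ as in (\ref{H}), the partition function (\ref{Z}) of the elliptic face model in the representation $\Lambda^k\C^N$ is}
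\begin{equation}\label{main}
Z_L=H_L\,\prod_{n=1}^L\left(\prod_{l\in I}\frac{[b_l-\omega_n]}{[b_l-\lambda_n]}\ \prod_{l\in J}\frac{[b_l+\omega_n]}{[b_l-\lambda_n]}\right)D_L .
\end{equation}

\noindent{\it Proof.}
Define
\begin{gather*}
p_n(\lambda)=(\lambda-\omega_n)_{k+1}(\lambda+\omega_n)_{k+1},\qquad f_n=\prod_{n'\ne n}p_{n'},\\
\Delta=\prod_{i<j}[\lambda_i-\lambda_j][\lambda_i+\lambda_j+k],\qquad F=\Delta\,\Phi .
\end{gather*}
Modulo $\Gamma$, the zeros of $p_n$ are the $2k+2$ points of $\cN_n=\bigcup_m\cN_{n,m}$. The $(2k+2)L$ points of $\cN=\bigcup_n\cN_n$ are distinct modulo $\Gamma$.

By Lemmas 3 and 5, $F$ is antisymmetric, and in each variable it is entire of type
\[
\bigl(2(k+1)(L-1),\ k(k+1)(L-1)\bigr).
\]
This is also the type of each $f_n$. An entire function of this type is determined by its values on $\cN$. So $F$ is determined by its values on $\cN^L$.

The function $F$ vanishes whenever two variables lie in the same $\cN_n$. If they lie in different sets $\cN_{n,m}$, this is Lemma 6. If they lie in the same one, they are equal or have sum $-k$, and $\Delta$ vanishes.

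Fix $\lambda_i\in\cN_i$ for all $i\ne n$. As a function of $\lambda_n$, $F$ then vanishes at all zeros of $f_n$. So $F/f_n(\lambda_n)$ is entire of type $(0,0)$, hence constant. This holds for every $n$, and therefore $F/\prod_nf_n(\lambda_n)$ takes a single value $C_L$ on $\cN_1\times\dots\times\cN_L$. By antisymmetry and the vanishing property, $F=C_L\det(f_n(\lambda_i))$ on $\cN^L$, and hence everywhere. That is,
\begin{equation}\label{form}
Z_L=C_L\,E_L\prod_{i=1}^L\frac{(2\lambda_i)_k}{\prod_{l\in I\cup J}[b_l-\lambda_i]},\qquad
E_L=\frac{\det(f_n(\lambda_i))}{\Delta},
\end{equation}
with $C_L$ independent of $\{\lambda\}$.

To find $C_L$, set $\lambda_L=-\omega_L$. The last row of the determinant then has one nonzero entry, so
\begin{align*}
\frac{E_L}{E_{L-1}}&=\prod_{n<L}\frac{p_n(\lambda_L)\,p_L(\lambda_n)}{[\lambda_n+\omega_L][\lambda_n-\omega_L+k]}\\
&=\prod_{n<L}[\omega_L-\omega_n][\omega_L+\omega_n]\,(\lambda_L+\omega_n+1)_k(\lambda_L-\omega_n+1)_k\\
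&\hspace{5em}\times(\lambda_n+\omega_L+1)_k(\lambda_n-\omega_L)_k .
\end{align*}
Comparison with Lemma 4 gives
\[
\frac{C_L}{C_{L-1}}=(1)_k\,\frac{H_L}{H_{L-1}}\,
\frac{\prod_{l\in I}[b_l-\omega_L]\prod_{l\in J}[b_l+\omega_L]}{\prod_{n<L}[\omega_L-\omega_n][\omega_L+\omega_n]},\qquad C_0=1 .
\]
Substituting the solution in (\ref{form}) yields (\ref{main}).\qed

For $k=1$ and $N=2$, (\ref{main}) is Filali's formula \cite{F}, up to notation and a factor depending only on the heights.

\subsection*{The case $2k>N$}

Let $C=I\cap J$ and $d=N-k$. By colour conservation every edge state contains $C$. In (\ref{R}), let the colours of $C$ cross first. As in Lemma 1(a), they contribute
\[
(x+d+1)_{k-d}\prod_{c\in C,\ j\in P\setminus C}\frac{[h_{cj}+1]}{[h_{cj}]}
\]
to the element $(P,Q)\to(P',Q')$. The other $d$ lines have the weights (\ref{L}) for a block of size $d$, times $\prod_{c\in C}[h_{cj}]/[h_{cj}+1]$ for each outgoing colour $j$. So the element equals the corresponding element for $\Lambda^d$ times
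\[
(x+d+1)_{k-d}\ \frac{\varphi(h+\ep_{P'})}{\varphi(h+\ep_P)},\qquad
\varphi(h)=\prod_{c\in C,\ j\notin C}[h_{cj}].
\]
The factors $\varphi$ telescope over the lattice. Hence
\[
Z_L=Z_L'\ \prod_{n=1}^L\kappa_C(\lambda_n)\frac{\varphi(a+n\ep_J)}{\varphi(a+n\ep_I)}\
\prod_{i,n=1}^L(\lambda_i-\omega_n+d+1)_{k-d}(\lambda_i+\omega_n+d+1)_{k-d}.
\]
Here $Z'_L$ is the right side of (\ref{main}) with $k,I,J$ replaced by $d,I\setminus C,J\setminus C$ and with the same $b_l$. Thus every fundamental representation gives a single determinant.

\subsection*{The vertex model}

From now on let $N=2k$. Both sides of (\ref{main}) are homogeneous of degree $2kL^2$ in $[\,\cdot\,]$, so the limit ${\rm Im}\,\tau\to\infty$ allows us to take $[u]=\sinh\eta u$. Fix $p\in\{1,\dots,N+1\}$. Keep $a_p=\xi$ fixed if $p\le N$. Send ${\rm Re}\,\eta a_l$ to $+\infty$ for $l<p$ and to $-\infty$ for $l>p$, in such a way that ${\rm Re}\,\eta a_{ij}\to+\infty$ for all $i<j$. The weights (\ref{W}) tend to
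\begin{equation}\label{V}
\begin{gathered}
R^\circ(u)|ii\rangle=[u+1]|ii\rangle,\qquad
R^\circ(u)|ij\rangle=[1]e^{-s\eta u}|ij\rangle+[u]e^{-s\eta}|ji\rangle,\\
K^\circ(u)={\rm diag}\Bigl(e^{2\eta u},\dots,e^{2\eta u},\frac{[\xi+u]}{[\xi-u]},e^{-2\eta u},\dots,e^{-2\eta u}\Bigr),
\end{gathered}
\end{equation}
where $s={\rm sgn}(j-i)$ and the ratio stands in place $p$. This is the $U_q(\widehat{sl}_N)$ vertex model with $q=e^\eta$, in a twisted gauge, with the boundary matrices of \cite{BFKZ}. The fused weights (\ref{L}) and (\ref{K}) also converge. Taking the limit in (\ref{main}) gives the following.

\medskip
\noindent{\bf Corollary 1.} {\it Let $\sigma_l=-1$ for $l\in I$ and $\sigma_l=1$ for $l\in J$. For the vertex model (\ref{V}) fused to $\Lambda^k\C^{2k}$,}
\[
Z_L=e^{-\eta k^2L(L+1)/2}\prod_{n=1}^L\left(
\frac{[\xi+\frac{k-1}2+\sigma_p\omega_n]}{[\xi+\frac{k-1}2-\lambda_n]}
\prod_{l\ne p}e^{{\rm sgn}(p-l)\,\eta(\lambda_n+\sigma_l\omega_n)}\right)D_L .
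\]
{\it For $p=N+1$ the ratio of brackets is omitted.}

\medskip
For $k=1$ and $p=2$ this is Tsuchiya's formula, up to normalization, gauge and renaming of parameters. The two terms of the kernel in \cite{T} combine by the identity
\[
\sinh(\xi+\lambda)\sinh(\lambda-\omega)+\sinh(\xi-\lambda)\sinh(\lambda+\omega)=\sinh2\lambda\,\sinh(\xi-\omega).
\]

Finally we remove the reflecting end. Let $B(\lambda)$ be the entry of the product $R_L(\lambda-\omega_L)\cdots R_1(\lambda-\omega_1)$ in which the auxiliary line enters at the left in state $J$ and leaves at the right in state $I$. Then $Z^{\rm DW}_L=\langle\bar0|B(\lambda_L)\cdots B(\lambda_1)|0\rangle$ is the partition function on the $L\times L$ lattice with four domain walls.

\medskip
\noindent{\bf Corollary 2.} {\it For the vertex model (\ref{V}) fused to $\Lambda^k\C^{2k}$,}
\begin{equation}\label{DW}
Z^{\rm DW}_L=e^{k\eta\sum_i(\lambda_i-\omega_i)}\,
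\frac{\prod_{i,n=1}^L(\lambda_i-\omega_n)_{k+1}}{\prod_{i<j}[\lambda_i-\lambda_j][\omega_j-\omega_i]}\,
\det\left(\frac{(1)_k}{(\lambda_i-\omega_n)_{k+1}}\right).
\end{equation}

\noindent{\it Proof.}
Call the right side $W_L$. For $p=N+1$ the matrix $K$ is a scalar, and Corollary 1 says that the partition function with $K=1$ is a constant times $D_L$. Add $t$ to every $\lambda_i$ and $\omega_n$, multiply by $e^{-2kL^2\eta t}$, and let ${\rm Re}\,\eta t\to+\infty$.

Only the factors $R_n(\lambda_i+\omega_n+2t)$ depend on $t$. In (\ref{L}), a term with outgoing colour $j\ne i$ has the leading order $e^{\eta u}$ only if $j>i$. A line that enters in state $J$ therefore stays in state $J$ until it reaches the wall. The diagonal terms of (\ref{L}) behave as $\frac12e^{\eta u}\prod_{l\in S}\chi_{li}$, with $\chi_{li}=e^{-\eta}$ for $l<i$ and $\chi_{li}=e^{\eta}$ for $l\ge i$. So the weight of such a row depends only on the total colour content of the columns, which is the same in all configurations.

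It follows that the partition function tends to $e^{kL\eta\sum\lambda_i}Z_L^{\rm DW}$, up to a nonzero factor independent of $\{\lambda\}$. In the same sense $D_L$ tends to $e^{kL\eta\sum\lambda_i}W_L$, by (\ref{D}). Hence $Z^{\rm DW}_L/W_L$ is independent of $\{\lambda\}$.

At $\lambda_1=\omega_1$, parts (d) and (a) of Lemma 1 freeze the first row and column:
\[
Z^{\rm DW}_L=(1)_k\prod_{n>1}(\lambda_1-\omega_n+1)_k(\lambda_n-\omega_1+1)_k\ Z^{\rm DW}_{L-1}.
\]
Expansion along the first row shows that $W_L$ obeys the same relation. Since $Z_0^{\rm DW}=W_0=1$, the ratio is 1.\qed

For $k=1$, (\ref{DW}) is Izergin's formula. For $k=2$, $\Lambda^2\C^4$ is the vector representation of $so(6)$. Up to gauge, (\ref{DW}) then gives the $so(6)$ partition function of \cite{DF} with no restriction on the crossing parameter.

\section{Conclusion}

We have shown that the partition function with a reflecting end remains a single $L\times L$ determinant for every fundamental representation of $sl_N$, with elliptic weights. The new ingredient is Lemma 6. Together with symmetry and quasi-periodicity, it fixes the whole dependence on $\{\lambda\}$, and the recursion relation is needed only for the normalization.

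We have not treated lattices that mix different fundamental representations. We have also left out the diagonal vertex boundary matrices in which the ratio in (\ref{V}) is repeated, since the limit used here does not produce them. It would be interesting to know whether (\ref{main}) enters the scalar products of open $sl_N$ chains.

\end{document}
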